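\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\td{\tilde\partial}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\hR{\widehat R}
\def\tr{\operatorname{tr}}

\begin{document}
\title[Deformations of non-diagonalisable Poisson pencils]{The extension problem for deformations of non-diagonalisable Poisson pencils of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Carlet, Posthuma and Shadrin, every second-order deformation of a semisimple Poisson pencil of hydrodynamic type extends to all orders. We prove that this fails in the presence of Jordan blocks. For pencils with any number of components, blocks of size at most two and non-integer exponents, we classify the second-order deformations and determine exactly which of them extend. There is one explicit obstruction for each block of size two, and it occurs at the fourth order.
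\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A bi-Hamiltonian system of hydrodynamic type is governed by a pencil of Dubrovin--Novikov operators \cite{DN}
\begin{equation*}
P^{ij}_\lambda=(g_2^{ij}-\lambda g_1^{ij})\d_x+(b^{ij}_{2,k}-\lambda b^{ij}_{1,k})u^k_x,\qquad i,j\in\{1,\dots,n\}.
\end{equation*}
The classification programme of Dubrovin and Zhang \cite{DZ} asks for its dispersive deformations, that is, for Poisson pencils
\[
P_\lambda+\varepsilon^2Q_2+\varepsilon^3Q_3+\dots
\]
in which $Q_k$ has differential degree $k+1$. The answer depends on the recursion operator $L=g_2g_1^{-1}$.

When the eigenvalues of $L$ are distinct and non-constant, the theory is complete. Liu and Zhang \cite{LZ1} and Dubrovin, Liu and Zhang \cite{DLZ} showed that a deformation is determined by its second-order term, which depends on $n$ functions of one variable, the central invariants. That every second-order term extends to all orders was proved for the KdV pencil in \cite{LZ2}, and in general by Carlet, Posthuma and Shadrin \cite{CPS}.

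Much less is known when $L$ has Jordan blocks. The closest work is that of Della Vedova, Lorenzoni and Savoldi \cite{DVLS}, on two-component pencils associated with Balinskii--Novikov algebras. They found that the second-order deformations depend on two functions of one variable, apart from two exceptional cases with four. One function is related to truncated structures and the other is a Miura invariant. They also studied lifts of semisimple deformations, which suggested that the lifted invariant parameters are unobstructed. Whether second-order deformations extend in general has, to our knowledge, remained open, even for two components. The recent progress on non-diagonalisable systems in \cite{LPVG,AL} concerns the dispersionless theory.

We work in the setting in which Lorenzoni, Perletti and van Gemst \cite{LPVG} construct metrics and conservation laws for non-diagonalisable systems. One uses coordinates in which the operator is block Toeplitz, so that the metric is block Hankel and is encoded by a single one-form $\eta$. We solve for the Casimir densities of $P_\lambda$ near the divisor $\det(L-\lambda)=0$ by a power-series recursion, which resembles their triangular sequence of subsystems. Each block of size two acquires an \emph{exponent} $\nu_\alpha$, computed from $\eta$ by formula \eqref{nu}, and near the divisor the pencil becomes a Lie--Poisson bracket. Our results are the following.
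\begin{itemize}
\item For Toeplitz blocks of any size, a second-order deformation extends to all orders if and only if it does so in the formal neighbourhood of the divisor (Corollary \ref{lift}).
\item If the blocks have size at most two and the exponents are not integers, the second-order deformations depend on $n$ functions of one variable. Such a deformation extends to all orders if and only if
\[
(4\nu_\alpha^2-1)\,\gamma_\alpha=0
\]
for every block $\alpha$ of size two, where $\gamma_\alpha$ is the residue \eqref{gamma}. Otherwise it is obstructed at order $\varepsilon^4$ (Theorem \ref{main}).
\end{itemize}
Thus the Miura-invariant parameter is obstructed for a generic exponent. The lifted pencil, for which $4\nu^2=1$, is an exception. When all the blocks have size one, we obtain a new proof of the existence theorem of \cite{CPS} in the holomorphic setting. Integer exponents and constant eigenvalues are not treated, and for larger blocks we prove only the first result.

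Section 1 fixes the notation and defines $\nu_\alpha$ and $\gamma_\alpha$. Section 2 reduces the problem to the divisor, and Section 3 gives the normal forms. Their second-order deformations are computed in Section 4. Section 5 contains the main theorem and an example. The explicit calculations are collected in the appendix.

\section{Poisson pencils in Toeplitz coordinates}
We work with holomorphic functions on a polydisc $U\subset\mathbb C^n$. We may shrink $U$ finitely many times, in a way that depends only on the undeformed pencil.

\subsection{Local multivectors}
We use the standard formalism of \cite{G,LZ2,CPS}. Let $M$ be an algebra of functions of $u$, and possibly of a parameter $\lambda$, on which the derivations $\d/\d u^i$ act. Set
\[
\cA(M)=M[u^{i,s+1},\theta_i^s:\ s\ge0],\qquad \cF(M)=\cA(M)/\d\cA(M).
\]
Here the $\theta_i^s$ are odd, $\theta_i=\theta_i^0$, $u^{i,0}=u^i$, and $\d$ is the total derivative, also denoted by a prime. The class of $f$ in $\cF$ is written $\int f$. The component with $p$ odd variables and $d$ derivatives is denoted by $\cA^p_d$ or $\cF^p_d$. The map $\d$ is injective on $\cA^p$ for $p\ge1$.

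The Schouten bracket of $P\in\cF^p$ and $Q\in\cF$ is
\[
[P,Q]=\int\Big(\frac{\delta P}{\delta\theta_i}\frac{\delta Q}{\delta u^i}+(-1)^p\frac{\delta P}{\delta u^i}\frac{\delta Q}{\delta\theta_i}\Big).
\]
An operator $P^{ij}$ is identified with the bivector $\frac12\int\theta_iP^{ij}\theta_j$, and it is Poisson when $[P,P]=0$. In that case let $D$ be the odd derivation of $\cA$ that commutes with $\d$ and satisfies
\[
Du^i=\frac{\delta P}{\delta\theta_i},\qquad D\theta_i=\frac{\delta P}{\delta u^i}.
\]
It squares to zero and induces $[P,\cdot\,]$ on $\cF$. All these constructions are invariant under changes of the coordinates $u$, which may depend on $\lambda$.

If $P$ is of hydrodynamic type, $D$ has bidegree $(1,1)$. For $p\geq1$ there is then an exact sequence
\begin{equation}\label{les}
H^p_d(\cA)\longrightarrow H^p_d(\cF)\longrightarrow H^{p+1}_d(\cA),
\end{equation}
whose second map sends $\int f$ to the class of $Z$, where $Df=\d Z$.

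\subsection{Deformations}
Fix a Poisson pencil $P_\lambda=P_2-\lambda P_1$ of hydrodynamic type with $g_1$ invertible, and put $g_\lambda=g_2-\lambda g_1$. Wherever $g_\lambda$ is invertible, the metric $G_\lambda=g_\lambda^{-1}$ is flat and determines $P_\lambda$ \cite{DN}. Let $R=\cO(U)[\lambda]$.

\begin{definition}
A \emph{second-order deformation} is an element $Q\in\cF^2_3(R)$, of degree at most one in $\lambda$, such that $[P_\lambda,Q]=0$. Two of them are \emph{equivalent} if they differ by $[P_\lambda,Y]$ with $Y\in\cF^1_2(\cO(U))$. We say that $Q$ \emph{extends} if there is a series
\begin{equation}\label{series}
\Pi=P_\lambda+\varepsilon^2Q+\sum_{k\ge3}\varepsilon^kQ_k,\qquad [\Pi,\Pi]=0,
\end{equation}
with $Q_k\in\cF^2_{k+1}(R)$ of degree at most one in $\lambda$. It \emph{extends to order four} if the equation can be satisfied modulo $\varepsilon^5$.
\end{definition}

If $Y\in\cF^1_k$, the Miura transformation $\exp(\pm\varepsilon^k\operatorname{ad}Y)$ preserves the equation in \eqref{series}. It adds $\pm[Y,P_\lambda]$ to the coefficient of $\varepsilon^k$ and leaves the lower coefficients unchanged.

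\subsection{Toeplitz coordinates}
Throughout the paper we make the following assumption.
\begin{itemize}
\item[(T)] In the coordinates $u^{i(\alpha)}$, with $1\le\alpha\le r$ and $1\le i\le m_\alpha$, the operator $L$ is block diagonal. Its $\alpha$-th block is the lower-triangular Toeplitz matrix with first column $(u^{1(\alpha)},\dots,u^{m_\alpha(\alpha)})$. At every point the eigenvalues $u^{1(\alpha)}$ are pairwise distinct and, if $m_\alpha\geq2$, $u^{2(\alpha)}\ne0$.
\end{itemize}
These are the canonical coordinates of \cite{DH,LPVG}.

\begin{remark}
Suppose that $L$ has one Jordan block, of constant size at most two, for each eigenvalue, and that the differentials of the eigenvalues do not vanish. Then \textup{(T)} holds locally. Indeed, $L$ is a Nijenhuis operator \cite{F,Mo}, so it splits into blocks by \cite{BKM}. On a block of size two, take the eigenvalue as $u^1$. The Nijenhuis condition gives $L^*du^1=u^1du^1$, and a change of the second coordinate normalises the off-diagonal entry.
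\end{remark}

The operator $L$ is self-adjoint for $g_1^{-1}$. As in \cite[Section 4.2]{LPVG}, it follows that this metric is block Hankel:
\begin{equation}\label{hankel}
(g_1^{-1})_{i(\alpha)j(\beta)}=\delta_{\alpha\beta}\,\eta_{(i+j-1)(\alpha)},\qquad G_\lambda=g_1^{-1}(L-\lambda)^{-1}.
\end{equation}
Here $\eta_{k(\alpha)}=0$ for $k>m_\alpha$, and $\eta_{m_\alpha(\alpha)}$ vanishes nowhere.

\begin{definition}
Let $m_\alpha=2$, and write $t=u^{2(\alpha)}$ and $\ell=\log\eta_{2(\alpha)}$. The \emph{exponent} $\nu_\alpha$ is defined, up to sign, by
\begin{equation}\label{nu}
4\nu_\alpha^2=(1+t\,\d_t\ell)^2+t\,\eta_{2(\alpha)}\sum g_\lambda^{ij}\,\d_i\ell\,\d_j\ell\,\Big|_{\lambda=u^{1(\alpha)}},
\end{equation}
where the sum runs over the coordinates of the other blocks. For a second-order deformation $Q$, let $\sigma(Q)$ be the matrix coefficient of $\d^3$ in the corresponding operator, and set
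\begin{equation}\label{gamma}
\gamma_\alpha(Q)=\operatorname*{Res}_{\lambda=u^{1(\alpha)}}\tr\big(G_\lambda\,\sigma(Q)\big)\,d\lambda .
\end{equation}
\end{definition}

We shall see that $\nu_\alpha^2$ depends on $u^{1(\alpha)}$ only. In the semisimple case, residues of the form \eqref{gamma} give the central invariants up to normalisation \cite{FL}.

\section{Reduction to the spectral divisor}
In this section the sizes $m_\alpha$ are arbitrary. Put $z_\alpha=u^{1(\alpha)}-\lambda$ and $S_\alpha=\{z_\alpha=0\}\subset U\times\mathbb C$. Then $S_\alpha$ is a polydisc, whose coordinates are $\lambda$ and the $u^i$ other than $u^{1(\alpha)}$. Let $\Bbbk_\alpha\subset\cO(S_\alpha)$ be the ring of functions of $\lambda$ alone. Define
\[
\hR_\alpha=\cO(S_\alpha)[[z_\alpha]],\qquad \hR=\prod_\alpha\hR_\alpha,\qquad R'=R[z_1^{-1},\dots,z_r^{-1}],\qquad \hR'=\prod_\alpha\hR_\alpha[z_\alpha^{-1}].
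\]
Taylor expansion in $z_\alpha$ maps $R$ to $\hR_\alpha$ and induces isomorphisms modulo each power of $z_\alpha$. The differences $z_\alpha-z_\beta$ are invertible in $R$, so partial fractions give $R'/R\cong\hR'/\hR$. Hence we have the exact sequence familiar from formal gluing \cite{BL}:
\begin{equation}\label{mv}
0\longrightarrow R\longrightarrow R'\oplus\hR\longrightarrow\hR'\longrightarrow0 .
\end{equation}

\subsection{Two lemmas}
The first lemma is a version, without flat coordinates, of the triviality theorem of \cite{G,DMS,DZ}.

\begin{lemma}\label{acyclic}
Let $(M,P)$ be one of the pairs $(\cO(U),P_1)$, $(R',P_\lambda)$, $(\hR',P_\lambda)$. Then $H^p_d(\cA(M))=0$ for $d>p$ and for $d=p\ge2$. Moreover, $H^p_d(\cF(M))=0$ for $d>p\ge1$.
\end{lemma}
\begin{proof}
The metric of $P$ is invertible over $M$. We may therefore replace the generators $\theta_i^{s+1}$ by $e^{i,s}=Du^{i,s}$, for $s\ge0$. Consider the derivation $k=\sum_{s\ge1}u^{i,s}\,\d/\d e^{i,s}$. It kills $D\theta_i$, which has degree one. Hence $Dk+kD$ is the derivation that counts the generators $u^{i,s}$ and $e^{i,s}$ with $s\ge1$.

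The cohomology is thus that of the subcomplex $M[\theta_i,e^{i,0}]$. There $d\le p$, and the part with $d=p$ is the de Rham complex of $M$ at fixed $\lambda$. By the Poincar\'e lemma, the de Rham complexes of $\cO(U)$, $R$ and $\hR$ are exact in positive degree, and that of $\hR'$ is exact in degree at least two. By \eqref{mv} the latter statement also holds for $R'$. This proves the first claim, and the second follows from \eqref{les}.
\end{proof}

The next lemma allows arbitrary polynomial dependence on $\lambda$. Its first part is known; see \cite{LZ2}.

\begin{lemma}\label{linear}
\begin{itemize}
\item[(i)] Let $d\ge3$. Every class in $H^2_d(\cF(R))$ has a representative independent of $\lambda$. A coboundary in $\cF^2_d(R)$ of degree at most one in $\lambda$ equals $[P_\lambda,Y]$ with $Y$ independent of $\lambda$.
\item[(ii)] If a second-order deformation $Q$ admits a series \eqref{series} with $Q_k\in\cF(R)$ of arbitrary degree in $\lambda$, then $Q$ extends.
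\end{itemize}
\end{lemma}
\begin{proof}
Let $W\in\cF^p_d(R)$, with $d>p\ge1$, have degree $N\ge1$ in $\lambda$, and suppose that $[P_\lambda,W]$ has degree at most $N$. The leading coefficient of $W$ is then killed by $[P_1,\cdot\,]$. By Lemma \ref{acyclic} it equals $[P_1,Y]$ for some $Y$, so $W+\lambda^{N-1}[P_\lambda,Y]$ has degree less than $N$. Repeating this step for $p=2$ and for $p=1$ proves (i).

For (ii), the same step gives a $\lambda$-independent Miura transformation that makes $Q$ independent of $\lambda$. Suppose that all the corrections of order less than $k$ are independent of $\lambda$. The equation at order $\varepsilon^k$ then shows that $[P_\lambda,Q_k]$ is independent of $\lambda$. Hence finitely many transformations $\exp(\pm\varepsilon^k\lambda^{N-1}\operatorname{ad}Y)$ make $Q_k$ independent of $\lambda$. Proceed by induction on $k$, and finally undo the first transformation.
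\end{proof}

In particular, the equivalence classes of second-order deformations are the elements of $H^2_3(\cF(R))$.

\subsection{Localisation}
\begin{proposition}\label{local}
For $d>p\ge2$, the natural map
\[
H^p_d(\cF(R))\longrightarrow\bigoplus_\alpha H^p_d(\cF(\hR_\alpha))
\]
is an isomorphism.
\end{proposition}
\begin{proof}
The sequence \eqref{mv} stays exact after applying $\cA^p_d$. For $p\geq1$ it also stays exact after applying $\cF^p_d$, because $\d$ is injective. We obtain an exact sequence
\[
H^{p-1}_{d-1}(\cF(\hR'))\to H^p_d(\cF(R))\to H^p_d(\cF(R'))\oplus H^p_d(\cF(\hR))\to H^p_d(\cF(\hR')).
\]
The three groups with primed coefficients vanish by Lemma \ref{acyclic}.
\end{proof}

\begin{corollary}\label{lift}
A second-order deformation $Q$ extends if and only if, for each $\alpha$, there is a series \eqref{series} with $Q_k\in\cF^2_{k+1}(\hR_\alpha)$.
\end{corollary}
\begin{proof}
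Necessity is clear. Conversely, take such a series over $\hR$, with $Q_2=Q$. Suppose that $Q_2,\dots,Q_{k-1}$ are defined over $R$ and satisfy there the equations of order less than $k$.

By the Jacobi identity, $\Omega=\frac12\sum_{i=2}^{k-2}[Q_i,Q_{k-i}]$ is a cocycle in $\cF^3_{k+2}(R)$. Over $\hR$ it equals $-[P_\lambda,Q_k]$. By Proposition \ref{local}, it equals $-[P_\lambda,Q_k']$ for some $Q'_k$ defined over $R$.

The difference $Q_k-Q_k'$ is a cocycle over $\hR$. By Proposition \ref{local} again, it is cohomologous to a cocycle defined over $R$. A Miura transformation of order $k$ over $\hR$ therefore makes $Q_k$ defined over $R$. Induction gives a series over $R$, and Lemma \ref{linear}(ii) applies.
\end{proof}

\section{Casimir densities and normal forms}
We fix a block and drop the index $\alpha$, so that $\hR$ now stands for $\hR_\alpha$. The Casimir densities of $P_\lambda$ are the solutions of $\nabla df=0$, where $\nabla$ is the Levi-Civita connection of $G_\lambda$. We use them to build coordinates.

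By \emph{coordinates on $\hR$} we mean $n$ elements whose differentials at fixed $\lambda$ form a basis, and one of which, say $\zeta$, is $z$ times a unit. The kernel of $\d/\d\zeta$ is then identified with $\cO(S)$ by restriction, and $\hR=\cO(S)[[\zeta]]$. Below, $\xi,\varphi,\theta_a$ denote the odd variables dual to $v,\zeta,y^a$.

\subsection{Blocks of size one}
\begin{proposition}\label{nf1}
If $m_\alpha=1$, there are coordinates $v,y^1,\dots,y^{n-1}$ on $\hR$, with $v/z$ a unit, in which
\begin{equation}\label{model1}
P_\lambda=\int\Big(v\,\xi\xi'+\frac12\sum_a\theta_a\theta_a'\Big).
\end{equation}
\end{proposition}
\begin{proof}
Put $z=s^2$. By \eqref{hankel}, the block contributes $4\eta_1ds^2$ to $G_\lambda$. Thus $G_\lambda$ is a non-degenerate flat metric over $\cO(S)[[s]]$, invariant under $s\mapsto-s$.

The parallel one-forms form a free $\Bbbk$-module of rank $n$, on which this involution acts as an orthogonal reflection. Hence $G_\lambda=df^2+\sum(dy^a)^2$, with $f$ odd in $s$ and the $y^a$ even. Take $v=f^2/2$.
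\end{proof}

\subsection{Blocks of size two}
\begin{proposition}\label{nf2}
If $m_\alpha=2$, then $\nu^2\in\Bbbk$. Suppose that $\nu$ takes no integer value. After shrinking $U$, choose its sign so that $\operatorname{Re}\nu>-\frac12$, and put $h=1/\nu$. Then there are coordinates $\zeta,v,y^1,\dots,y^{n-2}$ on $\hR$, with $\zeta/z$ and $v$ units, in which
\begin{equation}\label{model2}
P_\lambda=\int\Big(v\,\xi\xi'+\varphi\,(h\zeta\xi'+\zeta'\xi)+\frac12\sum_a\theta_a\theta_a'\Big).
\end{equation}
\end{proposition}
\begin{proof}
Write $t=u^{2(\alpha)}$. By \eqref{hankel},
\[
G_\lambda=(z\eta_1-t\eta_2)\Big(\frac{dz}{z}\Big)^2+2\eta_2\,\frac{dz}{z}\,dt+G',
\]
where $G'$ comes from the other blocks and is non-degenerate over $\hR$.

Let $E$ be the free $\hR$-module generated by $e=z\d_z$ and by the remaining coordinate fields, which we call tangential. These generators commute, and $G=G_\lambda$ is non-degenerate on $E$. By Koszul's formula, covariant derivatives along them preserve $E$.

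\emph{The residue.} Let $\rho$ be the $\cO(S)$-linear map induced by $\nabla_e$ on $E/zE$. Modulo $z$, Koszul's formula gives
\[
2G(\rho V,W)=de^\flat(V,W),\qquad de^\flat=\beta\wedge e^\flat,\qquad \beta=\frac{dz}z+d\log\eta_2 .
\]
Consequently
\[
\rho V=\tfrac12\big(\beta(V)\,e-G(e,V)\,\beta^\sharp\big).
\]
Modulo $z$ we have $\beta(e)=1$ and $G(e,e)=-t\eta_2$. It follows that
\[
2\tr\rho^2=1+t\eta_2\,G(\beta^\sharp,\beta^\sharp),
\]
which is the right-hand side of \eqref{nu}. By flatness, $\rho$ commutes with the tangential covariant derivatives. Hence $\nu^2=\frac12\tr\rho^2$ depends on $\lambda$ only.

The Gram determinant of $e$ and $\beta^\sharp$ is $-4\nu^2$, so they span a non-degenerate plane $N\subset E/zE$. The map $\rho$ vanishes on $N^\perp$, and has the eigenvalues $\pm\nu$ on the two null lines of $N$. Since $G(e,e)$ is a unit, the product of $e$ with a generator of either null line is a unit.

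\emph{The triangular system.} Let $\mu=0$ or $\mu=\nu$. We look for parallel fields $z^\mu s$, with $s=\sum_{k\geq0}s_kz^k$ written in the generators of $E$. The first subsystem says that $\rho s_0=-\mu s_0$ and that $s_0\in E/zE$ is tangentially parallel. It is closed and compatible, so its solutions give a basis of $\ker(\rho+\mu)$.

The equation $\nabla_e(z^\mu s)=0$ then expresses $(\rho+\mu+k)s_k$ in terms of $s_0,\dots,s_{k-1}$. By the assumptions on $\nu$, the operator $\rho+\mu+k$ is invertible for $k\ge1$, so $s$ is determined by $s_0$. For tangential $V$, the field $\nabla_V(z^\mu s)$ is also killed by $\nabla_e$, and its leading coefficient is zero. It therefore vanishes.

We obtain parallel fields $z^\nu s_+$ and $\sigma_1,\dots,\sigma_{n-2}$, where the $\sigma_a$ span $N^\perp$ modulo $z$. Their scalar products are killed by $e$. Since $\nu+k$ and $2\nu+k$ are units for $k\ge0$, this forces $G(s_+,s_+)=G(s_+,\sigma_a)=0$. The products $G(\sigma_a,\sigma_b)$ lie in $\Bbbk$, and we may take the $\sigma_a$ orthonormal.

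There is a unique null vector $s_-\in E$, orthogonal to the $\sigma_a$, with $G(s_+,s_-)=1$. By uniqueness, $z^{-\nu}s_-$ is parallel.

\emph{The coordinates.} Parallel one-forms are closed. The form $\sigma_a^\flat$ has no pole, because $G(\sigma_a,e)\equiv0$ modulo $z$. Hence $\sigma_a^\flat=dy^a$ with $y^a\in\hR$.

Since $\nu$ takes no integer value, the equations $(e\pm\nu)a_\pm=G(s_\pm,e)$ have unique solutions in $\hR$, and these are units. Put $f_\pm=z^{\pm\nu}a_\pm$. The closed form $df_\pm-z^{\pm\nu}s_\pm^\flat$ vanishes on $e$. It is therefore invariant under $e$, and so it is zero. Thus
\[
G_\lambda=2\,df_+df_-+\sum(dy^a)^2 .
\]
Set $\zeta=f_+^h=z\,a_+^h$ and $v=f_+f_-=a_+a_-$. The forms $d\zeta/\zeta$, $dv$, $dy^a$ are a basis of the dual of $E$, so $\zeta,v,y^a$ are coordinates.

The odd variables dual to $f_\pm$ are $\theta_+=f_-\xi+h\zeta\varphi/f_+$ and $\theta_-=f_+\xi$. Substituting them in $\int\theta_+\theta_-'$ gives \eqref{model2}.
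\end{proof}

The first two terms of \eqref{model2} form the Lie--Poisson bracket of the semidirect product of the vector fields on the line with a module of tensor densities.

\section{Second-order deformations of the normal forms}
In both normal forms $D\xi=\xi\xi'$, and hence $D(\xi'\xi'')=\d(\xi\xi'\xi'')$. Thus
\[
V=\int\xi'\xi''
\]
is a cocycle. It is the Gelfand--Fuks cocycle \cite{Fu}.

\subsection{Blocks of size one}
\begin{proposition}\label{coh1}
For the bivector \eqref{model1}, $H^2_3(\cF(\hR))$ is the free $\Bbbk$-module generated by $V$.
\end{proposition}
\begin{proof}
We have $Dy^a=\theta_a'$ and $D\theta_a=0$. By the Poincar\'e lemma, we may discard the $y^a$ and all the derivatives of $y^a$ and $\theta_a$.

On the remaining generators, the anticommutator of $D$ and $\d/\d\xi'$ is the grading operator in which $v^{(s)}$, $\xi^{(s)}$ and $\theta_a$ have weights $s+2$, $s-1$ and $0$. The cohomology therefore has weight zero. Apart from factors $\theta_a$, the monomials of weight zero are $1$, $\xi'$, $\xi\xi''$ and $\xi\xi'\xi''$, and $D\xi'=\xi\xi''$. Thus $H^2_3(\cA)=0$ and $H^3_3(\cA)=\Bbbk\,\xi\xi'\xi''$. Now apply \eqref{les}.
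\end{proof}

\subsection{Blocks of size two}
Consider \eqref{model2} for any $h\in\Bbbk$ such that $h(h^2-1)$ vanishes nowhere. We have
\begin{align*}
Dv&=\xi v'+2\xi'v+h(\zeta\varphi)'-\zeta'\varphi,& D\zeta&=\xi\zeta'+h\xi'\zeta,\\
D\xi&=\xi\xi',& D\varphi&=\xi\varphi'+(1-h)\xi'\varphi .
\end{align*}
Write $D=D_0+D_1$, where $D_1$ commutes with $\d$, sends $v$ to $h(\zeta\varphi)'-\zeta'\varphi$, and kills the other fields.

The \emph{charge} of a monomial is its degree in the jets of $\zeta$ minus its degree in the jets of $\varphi$. It is preserved by $D$ and is additive under the Schouten bracket. The complexes are products of their components of fixed charge, and we work with one charge at a time.

Put $w=\sqrt v$, $\tau=w\xi$ and $\td=w^{-1}\d$. Define
\[
X_s=\td^s(w^{-h}\zeta),\qquad \Phi_s=\td^s(w^{h-1}\varphi),\qquad B=\Bbbk[X_s,\Phi_s:\ s\geq 0],
\]
with $X=X_0$ and $\Phi=\Phi_0$. A subscript on an element of $B$ denotes a power of $\td$. Let
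\[
j=hX\Phi_1+(h-1)X_1\Phi .
\]
Then $D_1v=w^2j$. The formulas above give $D_0w=\tau'$, $D_0\tau=0$ and $D_0f=\tau\td f$ for $f\in B$, together with
\begin{equation}\label{D1}
2D_1X=-hjX,\qquad 2D_1\Phi=(h-1)j\Phi,\qquad 2D_1\td f=2\td D_1f-j\,\td f .
\end{equation}
Set $\cD f=2D_1f+jf$ for $f\in B$. Then $\cD\td=2\td D_1$, and
\begin{equation}\label{Dwf}
Df=\tau\td f+D_1f,\qquad D(\tau f)=-\tfrac12\tau\,\cD f,\qquad D(wf)=\d(\tau f)+\tfrac12w\,\cD f .
\end{equation}
Hence $K=B/\td B$ is a complex with differential $\cD$. We write $\oint f$ for the class of $f$ in $K$.

The map $\oint f\mapsto\int wf$ takes $K$ to $\cF$ and intertwines $\frac12\cD$ with $D$. Its image involves neither $\xi$ nor $\theta_a$. It therefore takes the Schouten bracket in the single field $X$ to the Schouten bracket of $\cF$. One may regard $K$ as the complex of a Dirac reduction of \eqref{model2} to a scalar operator of Mokhov--Ferapontov type \cite{MF}, but we shall not use this.

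\begin{lemma}\label{reduction}
Let $\Lambda$ be the exterior algebra on the $\theta_a$. For $d\ge1$,
\begin{equation}\label{kunneth}
H^{p+1}_d(\cA(\hR))\cong\bigoplus_k\Lambda^k\otimes H^{p-k}_d(K).
\end{equation}
For $p\geq1$, the composite $H^p_d(K)\to H^p_d(\cF)\to H^{p+1}_d(\cA)$ is the inclusion of the summand with $k=0$. The same statements hold after inverting $\zeta$ and $X$.
\end{lemma}
\begin{proof}
By \eqref{Dwf}, $C=\Lambda\otimes(B\oplus\tau B)$ is a differential subalgebra of $\cA$. Since $Dw=\tau'+\frac12wj$ and $Dy^a=\theta_a'$, we may replace the derivatives of $\tau$ and $\theta_a$ by the generators $Dw^{(s)}$ and $Dy^{a,s}$, for $s\geq0$.

This gives $\cA=C\otimes_\Bbbk\Omega$, where $\Omega$ is the de Rham complex, at fixed $\lambda$, in the variables $w,y^a$ and their jets. The fibres of $S$ over the $\lambda$-disc are polydiscs, so $\Omega$ is homotopy equivalent to $\Bbbk$. Thus $C\subset\cA$ is a quasi-isomorphism.

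The kernel of the projection $C\to\Lambda\otimes\tau K$ is $\Lambda\otimes(B\oplus\tau\td B)$. The kernel of $\td$ on $B$ is $\Bbbk$, so this complex has cohomology only for $d=0$. This proves \eqref{kunneth}.

Finally, if $\frac12\cD f=\td g$, then $D(wf)=\d(\tau f+g)$, and $\tau f+g$ projects to $\tau\oint f$. Nothing in the argument changes when $X$ is inverted.
\end{proof}

We shall need the inverse of the quasi-isomorphism $C\subset\cA$. Choose a holomorphic section of $S$ over the $\lambda$-disc, and let $w_0$ be the value of $w$ on it. Let $\pi:\cA\to C$ evaluate functions on this section and kill all the other generators of $\Omega$. It is a chain map, and
\begin{equation}\label{pi}
\pi(\xi)=\tau/w_0,\qquad \pi(\varphi)=w_0^{1-h}\Phi,\qquad \pi(\xi^{(s+1)})=-\tfrac12w_0^s\,j_s .
\end{equation}

From now on we abbreviate $\Phi_a\Phi_b$ by $(ab)$, $\Phi_a\Phi_b\Phi_c$ by $(abc)$, and so on. Define
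\[
J_0=\oint(X_1^2-XX_2)(01),\qquad J_1=\oint\big(3h^2X(03)-(h^2+2)X_2(01)\big).
\]
These elements have charges $0$ and $-1$.

\begin{lemma}\label{formulas}
The following identities hold in $K$, the first one after inverting $X$:
\begin{align}
&\cD\oint X^{q-2}X_1^2=\oint\Phi\big(-2h^2X^qX_3-h^2(4q-6)X^{q-1}X_1X_2\notag\\
&\hspace{5.5cm}+(1-h^2(q-2)^2)X^{q-2}X_1^3\big),\label{fa}\\
&\cD\oint\Phi X_2=\oint\big(h^2X^2(03)-(2h^2XX_2+(h^2+1)X_1^2)(01)\big),\label{fb}\\
&\oint jj_1+\cD\oint\Phi X_2=2h(h-1)J_0,\label{fc}\\
&\cD\oint\big(aX(03)+bX_2(01)\big)=-\big((h^2+2)a+3h^2b\big)\oint XX_1(012),\label{fd}\\
&\cD\oint(03)=2(h^2-1)\oint X_1(012),\label{fe}\\
&\cD\oint(05)=-2\oint X\big((h^2-1)(015)+(123)\big),\label{ff}\\
&\cD\oint X^2X_3(012)=3h^2\oint X^3X_1(0123),\label{fg}\\
&[J_1,J_1]=-12\oint X\big(2(h^2-1)^2(015)+(h^2-1)(h^2-4)(024)+(h^2+2)(123)\big).\label{fh}
\end{align}
\end{lemma}
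The proof is given in the appendix.

\begin{proposition}\label{coh2}
For the bivector \eqref{model2}, $H^2_3(\cF(\hR))$ is the free $\Bbbk$-module generated by $V$ and $J_1$. If $h=2$, then $W=\int\varphi\xi'''$ is a cocycle cohomologous to $-J_1/12$.
\end{proposition}
\begin{proof}
Let $K'$ be the complex $K$ with $X$ inverted. It contains $K$, and Lemmas \ref{acyclic} and \ref{reduction} give $H^p_3(K')=0$ for $p\le2$. In particular, $H^0_3(K)=0$.

A cocycle of charge $q$ in $K^1_3$ is of the form $c\,\cD\oint X^{q-2}X_1^2$, with $c\in\Bbbk$. For $q\ge2$ it is exact in $K$. For $q\le1$ and $c\neq0$, the right-hand side of \eqref{fa} has a pole in $X$; when $q=1$ this uses $h^2\ne1$. Hence $H^1_3(K)=0$.

By \eqref{kunneth}, $H^2_3(\cA)=0$ and $H^3_3(\cA)=H^2_3(K)$. By \eqref{les} and Lemma \ref{reduction}, $H^2_3(\cF)\cong H^2_3(K)$.

Under this isomorphism $V$ corresponds to $\frac14\oint jj_1$, because $\pi(\xi\xi'\xi'')=\frac14\tau jj_1$ by \eqref{pi}. By \eqref{fc}, $J_0$ is a cocycle and $V$ is cohomologous to $\frac12h(h-1)J_0$.

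We now compute $H^2_3(K)$. A cocycle of charge $q$ has $q\geq-2$, and in $K'$ it equals
\begin{equation}\label{prim}
\cD\oint\Phi\,(aX^qX_2+bX^{q-1}X_1^2),\qquad a,b\in\Bbbk .
\end{equation}
\begin{itemize}
\item For $q\ge1$, the cocycle \eqref{prim} is exact in $K$.
\item For $q=0$, the module of cocycles has rank at most two, by \eqref{prim}. It contains $J_0$ and the element \eqref{fb}, and the latter spans the coboundaries. These two elements are linearly independent at every value of $\lambda$, so they form a basis.
\item For $q=-1$ there are no coboundaries. By \eqref{fd}, the cocycles are the multiples of $J_1$.
\item For $q=-2$ there are no non-zero cocycles, by \eqref{fe}.
\end{itemize}
This proves the first claim.

If $h=2$, then $D(\varphi\xi''')=\d(\xi\varphi\xi''')$. By \eqref{pi}, $W$ corresponds to
\[
-\tfrac12\oint\Phi j_2=-\tfrac12\oint\big(2X(03)-X_2(01)\big)=-J_1/12 .\qedhere
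\]
\end{proof}

\section{The extension problem}
\subsection{The obstruction}
\begin{proposition}\label{obstruction}
Let $Q\in\cF^2_3(\hR)$ be a cocycle for \eqref{model2}, cohomologous to $c_0V+c_1J_1$.
\begin{itemize}
\item[(i)] The function $\tr(G_\lambda\sigma(Q))$ has at most a simple pole along $S$. Its residue is $c_1$ times a unit.
\item[(ii)] If $[Q,Q]$ is exact, then $(h^2-4)c_1=0$.
\item[(iii)] If $c_1=0$ or $h=2$, there is a series \eqref{series} over $\hR$ with second-order term $Q$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The matrix $\sigma(Q)$ transforms as a tensor, so we may use the coordinates of \eqref{model2}. For a coboundary, $\sigma=Tg_\lambda+g_\lambda T^{\mathsf t}$ with $T$ a matrix over $\hR$. The trace is then $2\tr T$, which has no pole.

The inverse of the metric of \eqref{model2} has $G_{vv}=0$ and $G_{\zeta\zeta}=-2v/(h\zeta)^2$. Hence $V$ contributes nothing. For $J_1$ the only non-zero entry of $\sigma$ is $\sigma^{\zeta\zeta}=6h^2w^{h-4}\zeta$, and the trace is $-12w^{h-2}/\zeta$.

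(ii) The class of $[Q,Q]$ depends only on the class of $Q$. Its component of charge $-2$ is $c_1^2[J_1,J_1]$. If this is exact in $\cF$, it is exact in $K$ by Lemma \ref{reduction}.

The part of $K^2_5$ of charge $-2$ is spanned by $\oint(05)$. The part of $K^3_6$ of charge $-2$ has the basis $\oint X(015)$, $\oint X(024)$, $\oint X(123)$. The second of these elements does not occur in \eqref{ff}. By \eqref{fh}, exactness requires
\[
c_1^2(h^2-1)(h^2-4)=0 .
\]
The claim follows because $\Bbbk$ is an integral domain.

(iii) By Proposition \ref{coh2}, $Q$ is cohomologous to $\bar Q=c_0V$ if $c_1=0$, and to $\bar Q=c_0V-12c_1W$ if $h=2$. In both cases $\bar Q$ is a cocycle whose coefficients depend on $\lambda$ only. Thus $[\bar Q,\bar Q]=0$, and $P_\lambda+\varepsilon^2\bar Q$ is Poisson. A Miura transformation over $\hR$ turns its second-order term into $Q$.
\end{proof}

\subsection{The general case}
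\begin{theorem}\label{main}
Let $P_\lambda$ be an $n$-component Poisson pencil of hydrodynamic type satisfying \textup{(T)}, with all $m_\alpha\le2$. Suppose that no exponent $\nu_\alpha$ takes an integer value, and let $U$ be sufficiently small.
\begin{itemize}
\item[(a)] The second-order deformations, up to equivalence, are parametrised by $n$ arbitrary functions of one variable. The block $\alpha$ contributes $m_\alpha$ functions of $u^{1(\alpha)}$. If $m_\alpha=2$, then $\gamma_\alpha$ is the product of one of them and a nowhere vanishing function.
\item[(b)] For a second-order deformation $Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ extends to all orders;
\item $Q$ extends to order four;
\item $(4\nu_\alpha^2-1)\,\gamma_\alpha(Q)\equiv0$ for every block of size two.
\end{enumerate}
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{linear} and Proposition \ref{local}, the equivalence classes form the space $\bigoplus_\alpha H^2_3(\cF(\hR_\alpha))$. Propositions \ref{nf1} and \ref{nf2} bring $P_\lambda$ to normal form over each $\hR_\alpha$. Part (a) now follows from Propositions \ref{coh1}, \ref{coh2} and \ref{obstruction}(i).

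In (b), it is clear that (1) implies (2). The equation at order $\varepsilon^4$ is $[Q,Q]+2[P_\lambda,Q_4]=0$. Hence (2) implies that $[Q,Q]$ is exact over each $\hR_\alpha$, and (3) follows from Proposition \ref{obstruction}(i) and (ii).

Assume (3). By Corollary \ref{lift}, it suffices to extend $Q$ over each $\hR_\alpha$. On a block of size one, $Q$ is cohomologous to $cV$ with $c\in\Bbbk_\alpha$, and $P_\lambda+\varepsilon^2cV$ is Poisson. On a block of size two, either $c_1=0$ or $4\nu_\alpha^2\equiv1$. In the latter case our choice of sign gives $h=2$. In both cases Proposition \ref{obstruction}(iii) applies.
\end{proof}

In the semisimple case, infinitesimal deformations of order greater than two are trivial \cite{LZ1,DLZ}. This property is also lost.

\begin{proposition}\label{higher}
Under the assumptions of Theorem \ref{main}, if some block has size two, then $H^2_5(\cF(R))\ne0$. That is, there are non-trivial infinitesimal deformations of order four.
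\end{proposition}
\begin{proof}
In charge zero, the modules $K^1_4$, $K^2_5$, $K^3_6$ and $K^4_7$ have ranks $1$, $6$, $5$ and $1$. This follows by counting the monomials of $B$ and using the injectivity of $\td$. By \eqref{fg}, the map $\cD:K^3_6\to K^4_7$ is non-zero, so its kernel has rank four. The cocycles in $K^2_5$ therefore have rank at least two, while the coboundaries have rank at most one. Now apply Lemma \ref{reduction}, Proposition \ref{local} and Lemma \ref{linear}(i).
\end{proof}

\subsection{An example}
For a constant $h\ne0,\pm1$, consider the two-component pencil
\[
P_\lambda=\int\big(v\,\xi\xi'+\varphi\,(h\zeta\xi'+\zeta'\xi)\big)-\lambda\int\varphi\xi',\qquad
g_\lambda=\begin{bmatrix}0&h\zeta-\lambda\\ h\zeta-\lambda&2v\end{bmatrix},
\]
in coordinates $(\zeta,v)$, near a point with $v\ne0$. It is of Balinskii--Novikov type, so it belongs to the class studied in \cite{DVLS}.

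The Toeplitz coordinates are $u^1=h\zeta$ and $u^2=v^{h/2}$. In these coordinates $\eta_2=4h^{-2}(u^2)^{2/h-1}$, and \eqref{nu} gives $\nu^2=1/h^2$. The shift $\zeta\mapsto\zeta-\lambda/h$ already brings $P_\lambda$ to the form \eqref{model2}. Hence the conclusions of Theorem \ref{main} hold here even if $1/h$ is an integer.

With $w=\sqrt v$, $X=w^{-h}(\zeta-\lambda/h)$ and $\Phi=w^{h-1}\varphi$, the bivector
\[
Q=\int w\,\big(3h^2X\Phi\Phi_3-(h^2+2)X_2\Phi\Phi_1\big)
\]
is linear in $\lambda$. It is therefore a second-order deformation of the pencil, and $\gamma(Q)\ne0$. By Theorem \ref{main}, it extends if and only if $h=\pm2$. For $h=3$, for instance, $P_\lambda+\varepsilon^2Q$ cannot be corrected so as to satisfy the Jacobi identity at order $\varepsilon^4$.

For $h=2$, the pencil is the tangent lift of the dispersionless KdV pencil. In general, in the coordinates $t^1=h\zeta$ and $t^2=v/h$, it is the flat pencil of the nilpotent Dubrovin--Frobenius manifold with potential $\frac12(t^1)^2t^2$ and Euler vector field $t^1\d_1+\frac2ht^2\d_2$. The values $h=\pm2$ correspond to the conformal dimensions $0$ and $2$.

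\section{Conclusions}
We have solved the extension problem for second-order deformations of Poisson pencils whose Toeplitz blocks have size at most two and non-integer exponents. The number of functional parameters at the second order is $n$, as in the semisimple case. However, only one of the two parameters of a Jordan block survives at the fourth order, unless the exponent of the block is $\pm\frac12$. The conditions imposed by different blocks are independent of each other. They are listed in Table \ref{tab}.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Block & Functions at order $\varepsilon^2$ & Functions that extend\\
\hline\hline
size $1$ & $1$ & $1$\\
\hline
size $2$, $4\nu^2\equiv1$ & $2$ & $2$\\
\hline
size $2$, $4\nu^2\not\equiv1$ & $2$ & $1$\\
\hline
\end{tabular}
\end{center}
\caption{The contribution of one block, for non-integer exponents}
\label{tab}
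\end{table}

Two questions remain. First, Corollary \ref{lift} also applies to larger blocks and to integer exponents, but in those cases we do not have general normal forms. Second, we have not classified the extensions of a given second-order deformation. Proposition \ref{higher} shows that the vanishing theorem behind their uniqueness in the semisimple case is false here.

\appendix
\section{Proof of Lemma \ref{formulas}}
For $F=\oint f$, let $\delta_XF$ and $\delta_\Phi F$ be the variational derivatives with respect to $\td$, the second taken from the left. We first show that
\begin{equation}\label{T}
\begin{gathered}
\cD F=\oint j\,T(F),\\
T(F)=\td^{-1}\big(X_1\delta_XF+\Phi_1\delta_\Phi F\big)-hX\delta_XF+(h-1)\Phi\,\delta_\Phi F .
\end{gathered}
\end{equation}
The expression under $\td^{-1}$ is always a total derivative.

Replace $j$ in \eqref{D1} by the derivative $\kappa_1$ of a new odd variable $\kappa$. Then $2D_1=\kappa\td-\mathcal L$, where $\mathcal L$ commutes with $\td$ and
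\[
\mathcal LX=\kappa X_1+h\kappa_1X,\qquad \mathcal L\Phi=\kappa\Phi_1+(1-h)\kappa_1\Phi .
\]
Hence $\cD f=\td(\kappa f)-\mathcal Lf$. Integration by parts gives $\oint\kappa_1T(F)$, and substituting $\kappa_1=j$ gives \eqref{T}.

We shall use the relations $j\,(01)=0$ and
\[
\oint f(02)=-\oint f_1(01),\qquad \oint f(12)=\oint\big(f_2(01)-f(03)\big),\qquad \oint f(013)=-\oint f_1(012).
\]

\emph{Formula \eqref{fa}.} For $F=\oint X^{q-2}X_1^2$ we have
\[
\delta_XF=-2X^{q-2}X_2-(q-2)X^{q-3}X_1^2,\qquad \td^{-1}(X_1\delta_XF)=-X^{q-2}X_1^2 .
\]
Since $j=h(X\Phi)_1-X_1\Phi$, formula \eqref{T} becomes
\[
\cD F=\oint\Phi\big(h^2X(X\delta_XF)_1+X^{q-2}X_1^3\big),
\]
which is \eqref{fa}.

\emph{Formulas \eqref{fb}--\eqref{ff}.} Direct computation gives
\begin{align*}
T\big(\textstyle\oint\Phi X_2\big)&=X_1\Phi_1-hX\Phi_2+(h-1)X_2\Phi,\\
T\big(\textstyle\oint X(03)\big)&=2X(12)+(h-2)X(03)+(3h-2)X_1(02)+(3h-4)X_2(01),\\
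T\big(\textstyle\oint X_2(01)\big)&=-hX(12)-hX(03)+X_1(02)+(2h-3)X_2(01),\\
T\big(\textstyle\oint(03)\big)&=2(12)+2(h-1)(03),\\
T\big(\textstyle\oint(05)\big)&=2(14)-2(23)+2(h-1)(05).
\end{align*}
Multiplying by $j$ and using the relations above gives \eqref{fb}, \eqref{fd} and \eqref{fe}. For \eqref{ff} we also use $\td\big((014)-(023)\big)=(015)-(123)$. Formula \eqref{fc} follows from
\[
j_1+T\big(\textstyle\oint\Phi X_2\big)=2hX_1\Phi_1+2(h-1)X_2\Phi .
\]

\emph{Formula \eqref{fg}.} Modulo multiples of $(01)$,
\[
T\big(\textstyle\oint X^2X_3(012)\big)\equiv hX^3(123)+2hX^3(024)+(6h-1)X^2X_1(023).
\]
Multiply by $j$ and use $\oint X^4(0124)=-4\oint X^3X_1(0123)$. The resulting coefficient is $h(h-1)+8h^2-h(6h-1)=3h^2$.

\emph{Formula \eqref{fh}.} Let $F=\oint\big(aX(03)+bX_2(01)\big)$ and $\Psi=\delta_XF=(a+b)(03)+b(12)$. Then
\[
\tfrac12[F,F]=\oint\Psi\,\delta_\Phi F=\oint X\big(a(\Psi\Phi_3-\Phi\Psi_3)+b(\Psi\Phi_1-\Phi\Psi_1)_2\big).
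\]
The terms in the last expression are given by
\begin{gather*}
\Psi\Phi_3=b(123),\qquad \Phi\Psi_3=(3a+4b)(015)+(3a+5b)(024),\\
\Psi\Phi_1-\Phi\Psi_1=-(2a+3b)(013),\qquad \td^2(013)=(015)+2(024)+(123).
\end{gather*}
Therefore
\[
\tfrac12[F,F]=-\oint X\big(3(a+b)^2(015)+3(a+b)(a+2b)(024)+b(a+3b)(123)\big).
\]
For $a=3h^2$ and $b=-(h^2+2)$ we have $a+b=2(h^2-1)$, $a+2b=h^2-4$ and $a+3b=-6$. This gives \eqref{fh}.\qed

\end{document}
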